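\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb}

\title{A Converse of Burnashev's Reliability Function\\ Without Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cF}{{\cal F}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\EX}[1]{E\left[{#1}\right]}
\newcommand{\ECX}[2]{E\left[{#1}\,\middle|\,{#2}\right]}
\DeclareMathOperator{\binh}{h}

\begin{document}
\maketitle

\begin{abstract}
\noindent The reliability function of variable-length block codes on a discrete memoryless channel with feedback has been known since Burnashev's work of 1976. Berlin, Nakibo\u{g}lu, Rimoldi and Telatar simplified his converse by cutting the transmission into two phases and reducing the second to a sequential binary hypothesis test. We prove their non-asymptotic bound, with a slightly better constant, without the test and without the reduction. The proof follows the posterior probability $Z$ of the transmitted message. On average, a channel use raises $\ln Z$ by at most the capacity, and raises $-\ln(1-Z)$ by at most the largest divergence between two rows of the channel matrix. Summing these two estimates gives the two terms of Burnashev's bound. A variant of the argument also removes a loss that grows with the number of messages.
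\end{abstract}

\section{Introduction}

Feedback leaves the capacity $C$ of a discrete memoryless channel (DMC) unchanged~\cite{Sha56}. It does, however, allow the receiver to choose when to decode, and this greatly reduces the probability of error. Suppose that one of $M$ equiprobable messages is decoded at a random time $T$ with error probability $P_e$. Burnashev~\cite{Bur76} found that at rate $R=(\ln M)/\EX{T}$ the largest asymptotic value of the exponent $(-\ln P_e)/\EX{T}$ is
\begin{equation}
 E_B(R)=C_1(1-R/C),\qquad\text{where}\quad C_1=\max_{x,x'}D\bigl(p(\cdot|x)\,\|\,p(\cdot|x')\bigr).
\end{equation}
Here $0\le R\le C$, $p(y|x)$ is the channel law and $D$ is the Kullback--Leibler divergence. The converse half of this result says that every code obeys
\begin{equation}\label{eq:asym}
 \EX{T}\ge\left(\frac{\ln M}{C}+\frac{-\ln P_e}{C_1}\right)\bigl(1-o(1)\bigr),
\end{equation}
where $o(1)$ vanishes as $P_e\to0$, uniformly in $M$.

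The scheme of Yamamoto and Itoh~\cite{YamIto79} shows where the two terms come from. About $(\ln M)/C$ channel uses bring the receiver to a tentative decision. The sender then spends about $(-\ln P_e)/C_1$ more to confirm or reject it.

Burnashev proved (\ref{eq:asym}) by estimating the drifts of the posterior entropy and of its logarithm, and splicing the two processes into one submartingale. Nakibo\u{g}lu and Gallager~\cite{NakGal08} work with the same two quantities, and Naghshvar and Javidi~\cite{NagJav13} derive related bounds by dynamic programming. The simplest proof known to us is due to Berlin, Nakibo\u{g}lu, Rimoldi and Telatar~\cite{Ber09}; see \cite{ComYuk09} for an extension to Markov channels and \cite[Th.~6]{PPV11} for a tighter bound of the same type. Berlin \emph{et al.} cut the transmission at the first time $\tau$ at which some message becomes very likely, and bound $\EX{\tau}$ by Fano's inequality. Most of their work goes into $\EX{T-\tau}$ and takes four steps:
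\begin{enumerate}
\item They bound the divergence between two stopped output distributions.
\item They deduce a lower bound on the error probability of a sequential binary test.
\item They construct, for each history up to $\tau$, a partition of the messages into two sets, neither of which is too unlikely.
\item They turn the decoder into a test between these sets, apply the bound conditionally, and average.
\end{enumerate}

We keep their time $\tau$ and their treatment of the first phase, and remove these four steps. Let $Z_n$ be the posterior probability of the transmitted message at time $n$. Bayes' rule shows that $-\ln(1-Z_n)$ grows on average by at most $C_1$ per channel use. At time $\tau$ this quantity is still moderate. At time $T$ its mean is at least $-\ln(2P_e)$, by Jensen's inequality. These three facts are all that the second phase requires.

Closely related processes have been used before. The log-odds $\ln\frac{Z_n}{1-Z_n}$ is a standard tool in achievability proofs~\cite{NJW15,Yang22}, and Naghshvar, Javidi and Wigger~\cite{NJW15} identified its mean increment as their extrinsic Jensen--Shannon divergence. The mixture $r_w$ below comes from that divergence. The mean increment of $-\ln(1-Z_n)$ is this divergence minus a mutual information. That difference appears in the recent second-order converse of Yavas~\cite{Yav26}, where it is compared with the gap to capacity and combined with estimates of R\'enyi entropy. Thus the formula for the increment is not new. Our contribution is the observation that the crude bound $C_1$ on it, together with Jensen's inequality at the decoding time, replaces the hypothesis testing argument.

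The proof occupies Sections~\ref{sec:model}--\ref{sec:bound}. Section~\ref{sec:refine} gives a refinement on which the proof does not depend.

\section{Channel Model and Stopping Times}\label{sec:model}

The channel has finite alphabets $\cX$ and $\cY$ and capacity $C>0$. Outputs that no input can produce are discarded. As in~\cite{Ber09} we assume $C_1<\infty$. All the distributions $p(\cdot|x)$ then have the same support, so
\[ \lambda=\min_{x,y}p(y|x)>0. \]

The message $W$ is uniform on $\{1,\dots,M\}$, with $M\ge2$. The input at time $n$ is $X_n=f_n(W,Y^{n-1})$, where $Y^{n}=(Y_1,\dots,Y_n)$ denotes the first $n$ outputs.\footnote{The lower bounds in both of our theorems are convex in $P_e$. They therefore extend to randomized codes: condition on the random seed and apply Jensen's inequality.} The decoding time $T$ is a stopping time of the output sequence, the decision $\hat W$ is a function of $Y^T$, and $P_e=\Pr\{\hat W\ne W\}$. We let the encoder continue in an arbitrary way after $T$. Since we seek a lower bound on $\EX{T}$, we may assume that it is finite.

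To add up one-step estimates we use the usual argument behind Wald's identity. Below, $\cF_n$ is the $\sigma$-field generated either by $Y^n$ or by $(W,Y^n)$. The variable $V_n$ need not be $\cF_n$-measurable.

\begin{proposition}\label{prop:sum}
Let $V_0,V_1,\dots$ have uniformly bounded increments with $\ECX{V_{n+1}-V_n}{\cF_n}\le c$. If $\alpha\le\beta\le T$ are stopping times of $\{\cF_n\}$, then $\EX{V_\beta-V_\alpha}\le c\,\EX{\beta-\alpha}$.
\end{proposition}

\begin{IEEEproof}
The event $\{\alpha\le n<\beta\}$ belongs to $\cF_n$, so
\[
 \EX{V_\beta-V_\alpha}=\sum_{n\ge0}\EX{(V_{n+1}-V_n)\mathbf 1\{\alpha\le n<\beta\}}
 \le c\sum_{n\ge0}\Pr\{\alpha\le n<\beta\}=c\,\EX{\beta-\alpha}.
\]
Sum and expectation may be exchanged because the increments are bounded and $\EX{T}<\infty$.
\end{IEEEproof}

\section{The Posterior Probability of the Transmitted Message}\label{sec:post}

Write
\[
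 \pi_n(w)=\Pr\{W=w\,|\,Y^n\},\qquad Z_n=\pi_n(W).
\]
Then $Z_0=1/M$, and $0<Z_n<1$ because $\lambda>0$. The next proposition says that $C$ limits how fast $Z_n$ can leave $0$, and $C_1$ limits how fast it can approach $1$.

\begin{proposition}\label{prop:step}
The ratios $Z_{n+1}/Z_n$ and $(1-Z_{n+1})/(1-Z_n)$ lie in $[\lambda,1/\lambda]$, and
\begin{align}
 \ECX{\ln\frac{Z_{n+1}}{Z_n}}{Y^n}&\le C,\label{eq:stepC}\\
 \ECX{\ln\frac{1-Z_n}{1-Z_{n+1}}}{W,Y^n}&\le C_1.\label{eq:stepC1}
\end{align}
\end{proposition}

\begin{IEEEproof}
Fix $Y^n$. The distributions of $Y_{n+1}$ given $W=w$, given $W\ne w$, and given nothing further are, respectively,
\[
 p_w=p\bigl(\cdot\,|f_{n+1}(w,Y^n)\bigr),\qquad
 r_w=\sum_{v\ne w}\frac{\pi_n(v)}{1-\pi_n(w)}\,p_v,\qquad
 q=\sum_v\pi_n(v)\,p_v.
\]
By Bayes' rule,
\[
 \frac{Z_{n+1}}{Z_n}=\frac{p_W(Y_{n+1})}{q(Y_{n+1})},\qquad
 \frac{1-Z_{n+1}}{1-Z_n}=\frac{r_W(Y_{n+1})}{q(Y_{n+1})}.
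\]
All three distributions take values in $[\lambda,1]$, which gives the first claim. The left side of (\ref{eq:stepC}) is $\sum_w\pi_n(w)D(p_w\|q)$. This is the mutual information between $X_{n+1}$ and $Y_{n+1}$ for the given history, so it is at most $C$. When $W=w$, the left side of (\ref{eq:stepC1}) is
\[
 D(p_w\|r_w)-D(p_w\|q)\le D(p_w\|r_w)\le\max_v D(p_w\|p_v)\le C_1,
\]
because divergence is nonnegative and convex.
\end{IEEEproof}

\section{The First Phase and Channel Capacity}\label{sec:first}

This section follows \cite[Sec.~IV]{Ber09}; we give the argument in full. Let $\epsilon_n=1-\max_w\pi_n(w)$. No decision based on $Y^T$ has conditional error probability below $\epsilon_T$, so $\EX{\epsilon_T}\le P_e$. Fix $0<\delta\le\frac12$ and end the first phase at
\[
 \tau=\min\{n\ge0:\ \epsilon_n\le\delta\ \text{ or }\ n=T\}.
\]
Since $\tau$ and $T$ are stopping times of the outputs, the distribution of $W$ given $Y^\tau$ is $\pi_\tau$, and given $Y^T$ it is $\pi_T$. We write $H$ for entropy and $\binh$ for the binary entropy function. Fano's inequality then reads
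\begin{equation}\label{eq:fano}
 H(\pi_n)\le\binh(\epsilon_n)+\epsilon_n\ln M.
\end{equation}

\begin{lemma}\label{lem:first}
The length of the first phase satisfies
\[ C\,\EX{\tau}\ge\left(1-\delta-\frac{P_e}{\delta}\right)\ln M-\binh(\delta). \]
\end{lemma}

\begin{IEEEproof}
Summing (\ref{eq:stepC}) from $0$ to $\tau$ by Proposition~\ref{prop:sum} gives
\[
 C\,\EX{\tau}\ge\EX{\ln Z_\tau-\ln Z_0}=\ln M-\EX{H(\pi_\tau)}.
\]
If $\epsilon_\tau\le\delta$, then $H(\pi_\tau)\le\binh(\delta)+\delta\ln M$ by (\ref{eq:fano}). Otherwise $\tau=T$ and $H(\pi_\tau)\le\ln M\le(\epsilon_T/\delta)\ln M$. In both cases $H(\pi_\tau)\le\binh(\delta)+(\delta+\epsilon_T/\delta)\ln M$, and we take expectations.
\end{IEEEproof}

\section{Burnashev's Lower Bound}\label{sec:bound}

For the second phase we sum (\ref{eq:stepC1}) from $\tau$ to $T$. Proposition~\ref{prop:sum} gives
\begin{equation}\label{eq:sum2}
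 C_1\EX{T-\tau}\ge\EX{\ln(1-Z_\tau)-\ln(1-Z_T)}.
\end{equation}
At the start of the phase, $1-Z_\tau\ge\lambda\delta$. Indeed, if $\tau=0$ then $1-Z_\tau\ge\frac12$. If $\tau\ge1$, Proposition~\ref{prop:step} and the definition of $\tau$ give
\[ 1-Z_\tau\ge\lambda(1-Z_{\tau-1})\ge\lambda\epsilon_{\tau-1}>\lambda\delta. \]
At the end of the phase,\footnote{This is the inequality by which Cover and Hart~\cite{CovHar67} bound the nearest neighbor risk by twice the Bayes risk.}
\[
 \ECX{1-Z_T}{Y^T}=1-\sum_w\pi_T(w)^2\le1-(1-\epsilon_T)^2\le2\epsilon_T,
\]
so $\EX{\ln(1-Z_T)}\le\ln\EX{1-Z_T}\le\ln(2P_e)$ by Jensen's inequality. Hence (\ref{eq:sum2}) becomes
\begin{equation}\label{eq:second}
 C_1\EX{T-\tau}\ge\ln(\lambda\delta)-\ln(2P_e).
\end{equation}
Adding the bounds on $\EX{\tau}$ and $\EX{T-\tau}$ from Lemma~\ref{lem:first} and (\ref{eq:second}), we have proved the following.

\begin{theorem}\label{thm:main}
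Consider a DMC with feedback for which $C>0$ and $C_1<\infty$. For every variable-length block code with $M\ge2$ messages and error probability $P_e$, and every $0<\delta\le\frac12$,
\begin{equation}
 \EX{T}\ge\left(1-\delta-\frac{P_e}{\delta}\right)\frac{\ln M}{C}+\frac{-\ln P_e}{C_1}
 -\frac{\binh(\delta)}{C}+\frac{\ln(\lambda\delta)-\ln2}{C_1},
\end{equation}
where $\lambda=\min_{x,y}p(y|x)$. \hfill$\blacksquare$
\end{theorem}

This is \cite[Th.~1]{Ber09} with $\ln4$ improved to $\ln2$. To obtain (\ref{eq:asym}), let $P_e\le e^{-2}$ and take $\delta=1/\ln(1/P_e)$, as is done there. As $P_e\to0$ we have $\delta+P_e/\delta\to0$, and the last two terms are $O(\ln\ln(1/P_e))$.

\section{A Bound with a Constant Remainder}\label{sec:refine}

However $\delta$ is chosen, Theorem~\ref{thm:main} gives away $\delta(\ln M)/C+\ln(1/\delta)/C_1$ channel uses, which is at least of order $\ln\ln M$. This loss can be avoided. Since (\ref{eq:stepC1}) holds conditionally on $W$, the phases may be separated at a time known only to the sender. We take
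\[
 \sigma=\min\{n\ge0:\ Z_n\ge\tfrac12\ \text{ or }\ n=T\}.
\]
The same threshold crossing is used for achievability in~\cite{Yang22}. Here $1-Z_\sigma\ge\lambda/2$, so the argument for (\ref{eq:second}) yields
\begin{equation}\label{eq:second2}
 C_1\EX{T-\sigma}\ge\ln(\lambda/2)-\ln(2P_e).
\end{equation}

For the first phase we need a version of (\ref{eq:stepC}) that also holds given $W$. The capacity-achieving output distribution $q^*$ satisfies $D(p(\cdot|x)\|q^*)\le C$ for every $x$~\cite[Th.~4.5.1]{Gal68}. Let $P(y^n)=\Pr\{Y^n=y^n\}$ and $L_n=q^*(Y_1)\cdots q^*(Y_n)/P(Y^n)$. By Bayes' rule,
\[
 \ln\frac{MZ_n}{L_n}=\sum_{k=1}^n\ln\frac{p(Y_k|X_k)}{q^*(Y_k)}.
\]
The $k$th term is at most $\ln(1/\lambda)$ in absolute value and has mean at most $C$ given $(W,Y^{k-1})$. By Proposition~\ref{prop:sum},
\[
 C\,\EX{\sigma}\ge\ln M+\EX{\ln Z_\sigma}-\EX{\ln L_\sigma}.
\]
Either $Z_\sigma\ge\frac12$ or $\sigma=T$, so $Z_\sigma\ge Z_T/2$. Together with (\ref{eq:fano}) this gives
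\[ \EX{\ln Z_\sigma}\ge-\ln2-\EX{H(\pi_T)}\ge-\ln4-P_e\ln M. \]
Next, $L_n$ is a nonnegative martingale with respect to the outputs, with $L_0=1$. The maximal inequality~\cite[Sec.~14.6]{Wil91} gives $\Pr\{\sup_nL_n>e^t\}\le e^{-t}$, and integrating over $t\ge0$ gives $\EX{\ln L_\sigma}\le\EX{\sup_n\ln L_n}\le1$. Therefore
\[ C\,\EX{\sigma}\ge(1-P_e)\ln M-1-\ln4, \]
and with (\ref{eq:second2}) we obtain our second bound.

\begin{theorem}\label{thm:const}
For the channels and codes of Theorem~\ref{thm:main},
\begin{equation}
 \EX{T}\ge(1-P_e)\frac{\ln M}{C}+\frac{-\ln P_e}{C_1}-K,
\end{equation}
where $K=(1+\ln4)/C+\ln(4/\lambda)/C_1$ depends only on the channel. \hfill$\blacksquare$
\end{theorem}

On a binary symmetric channel, for every $0<\varepsilon<\frac12$ there are codes with $P_e\le\varepsilon$ whose expected decoding time exceeds $(\ln M)/C+(-\ln\varepsilon)/C_1$ by at most a constant depending on the channel~\cite[Cor.~1]{Yang22}. For that channel, Theorem~\ref{thm:const} is therefore tight to within an additive constant whenever $\varepsilon\le1/\ln M$. For fixed error probability and $M\to\infty$, the converse in \cite[Th.~1]{Yav26} is stronger.

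\section{Summary}

Both terms of Burnashev's bound can be read from the posterior probability $Z_n$ of the transmitted message. A reliable code must first raise $Z_n$ from $1/M$ to a value of order one. As $\ln Z_n$ gains at most $C$ per channel use on average, this takes about $(\ln M)/C$ uses. The code must then lower $1-Z_n$ to the order of $P_e$. As $-\ln(1-Z_n)$ gains at most $C_1$ per use on average, this takes about $(-\ln P_e)/C_1$ more. These two stretches correspond to the communication and confirmation phases of Yamamoto and Itoh. The limits on their speed are Bayes' rule applied to the transmitted message and to its complement.

\end{document}
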